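\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\CMIM}{\mathcal{CMIM}}
\newcommand{\SD}{\mathcal{SD}(\infty)}

\begin{document}
\title[Maximal regularity in optimal investment]{On the maximal regularity of the value function in optimal investment, with and without stochastic dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mostovyi, S\^irbu and Zariphopoulou proved that the value function of optimal investment is analytic if the market is stochastically dominant and the inverse marginal utility is completely monotonic. We find the exact class of utilities for which analyticity holds in all stochastically dominant markets. It is strictly larger, and the value function again belongs to it. We then remove stochastic dominance. If prices are continuous, and the utility has relative risk aversion between $c_1$ and $c_2$ and satisfies scale-invariant derivative bounds, then the value function is in the H\"older--Zygmund class of order
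$$p=\frac{2}{1-\sqrt{c_1/c_2}}.$$
For every smooth non-homothetic utility, a Brownian model with one stock shows that this order cannot be raised. Finally, stochastic dominance is not necessary for complete monotonicity to be preserved.
\end{abstract}
\maketitle

\section{Introduction}

The value function of a control problem is often less smooth than the data, and outside Markovian models there is no elliptic theory to measure the loss. We measure it for the indirect utility
\begin{equation}\label{primal}
u(x):=\sup_{X\in\mathcal X(x)}\E[U(X_T)],\quad x>0,
\end{equation}
where $U$ is a utility function and $\mathcal X(x)$ is the set of nonnegative wealth processes starting at $x$. The higher derivatives of $u$ describe the investor's prudence and further attitudes to risk, and they determine how far $u$ can be expanded in the initial wealth.

Kramkov and Schachermayer \cite{KS99,KS03} showed that $u\in C^1$ in general semimartingale models. Kramkov and S\^irbu \cite{KS06} obtained a second derivative when the relative risk aversion is bounded away from zero and infinity and prices are sigma-bounded, in particular when they are continuous. Mostovyi, S\^irbu and Zariphopoulou \cite{MSZ} introduced the class $\CMIM$ of utilities with completely monotonic inverse marginal and the class $\SD$ of stochastically dominant models. Their main theorem says that $U\in\CMIM$ implies $u\in\CMIM$ in such models, so that $u$ is analytic. They also gave an analytic utility for which analyticity fails in a complete model and, for each non-homothetic utility, a model with jumps in which $u''$ fails to exist. Mostovyi and Zariphopoulou \cite{MZ} recently proved analyticity with respect to perturbations of preferences, again within $\CMIM$ and $\SD$. We know of no result beyond the second derivative for non-homothetic utilities in general continuous incomplete models. This leaves two questions.

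\textit{Exactly which utilities give an analytic value function in all stochastically dominant models? How smooth is the value function without stochastic dominance?}

For the first question, we define a class $\mathcal A\supsetneq\CMIM$ by a growth condition on the derivatives of the conjugate of $U$. We prove that \textit{$u$ is analytic in every $\SD$ model if and only if $U\in\mathcal A$, and then $u\in\mathcal A$} (Theorem \ref{thmA}).

For the second question, one might hope that only jumps obstruct analyticity. This is false, and the loss of smoothness can be computed. \textit{If the relative risk aversion of $U$ has infimum $c_1>0$ and supremum $c_2\in(c_1,\infty)$, and $U$ is smooth with scale-invariant derivative bounds, then the order of smoothness of $u$ guaranteed in all models with continuous prices is exactly $2/(1-\sqrt{c_1/c_2})$} (Theorems \ref{thmB} and \ref{thmC}). For example, $u$ always has three continuous derivatives if $c_2/c_1<9$, and need not if $c_2/c_1>9$. The derivative bounds are automatic for $\CMIM$ utilities with such risk aversion.

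We use the change of measure and num\'eraire of \cite{KS06}, the quadratic problem studied there, and the idea of matching primal and dual bounds. To go beyond second order we bring in Burkholder's sharp martingale inequality \cite{Bur,Wang}. With $K=\sqrt{c_2/c_1}$, our exponent is $2K/(K-1)$, the critical exponent for gradients of solutions of planar elliptic equations \cite{Ast,LN}. That theory guided two steps. Lemma \ref{lemLr} adapts the Neumann series argument for the Beltrami equation, and Section \ref{secC1} is modeled on the staircase laminates of Faraco \cite{Far}; see also \cite{AFS}.

Section \ref{secModel} sets up the problem and Section \ref{secTools} contains the martingale estimates. The main results are in Section \ref{secMain}. Section \ref{secC1} proves that the exponent is optimal. Section \ref{secC2} gives a model outside $\SD$ in which every value function is in $\CMIM$.

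\section{The optimal investment problem}\label{secModel}

\subsection{The market model}
There is a riskless asset with constant price, and finitely many stocks whose prices form a semimartingale $S$ on $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\PP)$. The usual conditions hold, $\mathcal F_0$ is trivial and $\mathcal F=\mathcal F_T$. The set $\mathcal X(x)$ consists of the nonnegative processes $x+H\cdot S$. The set $\mathcal Y(y)$ consists of the nonnegative c\`adl\`ag processes $Y$ with $Y_0=y$ such that $XY$ is a supermartingale for all $X\in\mathcal X(1)$. We always assume that $\mathcal Y(1)$ has a strictly positive element (NUPBR).

\subsection{Utility functions}
Let $\mathcal U$ be the set of strictly increasing, strictly concave $C^1$ functions $U$ on $(0,\infty)$ with $U'(0+)=\infty$ and $U'(\infty)=0$. We write
$$V(y):=\sup_{x>0}(U(x)-xy),\qquad I:=-V'=(U')^{-1},\qquad A(x):=-\frac{xU''(x)}{U'(x)},$$
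the last when $U\in C^2$. Note that
\begin{equation}\label{Vminus}
V^-(y)\le y+|U(1)|,\quad y>0.
\end{equation}
The utility is \emph{homothetic} if $A$ is constant, that is, if it is a power or the logarithm up to an affine transformation. It is in $\CMIM$ if $I(y)=\int_0^\infty e^{-yz}\mu(dz)$ for a measure $\mu\ge0$.

\subsection{Primal and dual problems}
The dual of \eqref{primal} is $v(y):=\inf_{Y\in\mathcal Y(y)}\E[V(Y_T)]$. We call a model \emph{well posed} for $U$ if $v(y)<\infty$ for all $y>0$. In that case (see \cite{KS03} and, under NUPBR, \cite{CCFM}), $u\in\mathcal U$ and $v$ is its conjugate. Moreover, for $y=u'(x)$ there are strictly positive optimizers $X\in\mathcal X(x)$ and $Y\in\mathcal Y(y)$, with unique terminal values, such that $XY$ is a martingale and
\begin{equation}\label{opt}
Y_T=U'(X_T),\qquad \E[X_TY_T]=xy,\qquad V(Y_T)\in L^1(\PP).
\end{equation}
Conversely, if $X\in\mathcal X(x)$ and $Y\in\mathcal Y(y)$ satisfy \eqref{opt}, then Fenchel's inequality shows that they are optimal and that $y=u'(x)$.

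\subsection{Stochastically dominant models}
A model is in $\SD$ if some $\widehat Y\in\mathcal Y(1)$ satisfies $\E[e^{-z\widehat Y_T}]\le\E[e^{-zY_T}]$ for all $z>0$ and $Y\in\mathcal Y(1)$. By \cite[Proposition 7.2]{MSZ}, this is equivalent to $\E[Y_T\,|\,\widehat Y_T]\le\widehat Y_T$ for all $Y\in\mathcal Y(1)$. Hence $\widehat Y_T>0$, and Jensen's inequality gives
\begin{equation}\label{vSD}
v(y)=\E[V(y\widehat Y_T)]\quad\text{for every }U\in\mathcal U.
\end{equation}
Complete models are in $\SD$. By martingale representation, every law on $(0,\infty)$ with mean one is the law of $\widehat Y_T$ in a complete model with continuous prices, driven by one Brownian motion.

\section{Smoothness classes and weighted projections}\label{secTools}

\subsection{H\"older--Zygmund classes}
Let $\Delta_h^m$ be the $m$-th forward difference with step $h$. For $q>0$, the class $\Lambda^q$ consists of the continuous functions $\varphi$ on $(0,\infty)$ such that $\Delta_h^m\varphi(x)=O(h^q)$ as $h\downarrow0$, locally uniformly in $x$, for some (equivalently, every) integer $m>q$. For non-integer $q$ this is the local H\"older class $C^q$. For integer $q$ we have $C^q\subset\Lambda^q\subset C^{q'}$ for all $q'<q$. See \cite[Chapter 2]{DL}.

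\subsection{Weighted projections}\label{secProj}
Here expectations and norms refer to a probability $\RR\sim\PP$, and $\widetilde S$ is a continuous vector-valued $\RR$-local martingale. For $\xi\in L^2$ we write $\xi_t:=\E[\xi|\mathcal F_t]$ and $\xi^*:=\sup_t|\xi_t|$. Let $\M\subset L^2$ be the closed subspace of terminal values of square-integrable martingales $H\cdot\widetilde S$, and let $\Pi$ be the orthogonal projection onto $\M$. The constants lie in $\M^\perp$. Both $\M$ and $\M^\perp$ are stable under stopping. Martingales from $\M$ are continuous, and $[N,\widetilde S]=0$ for $N\in\M^\perp$.

Fix $0<c_1<c_2<\infty$ and a random variable $a$ with $c_1\le a\le c_2$, and put
$$c:=\sqrt{c_1c_2},\qquad K:=\sqrt{c_2/c_1},\qquad p:=\frac{2K}{K-1}>2.$$
Constants in this section depend only on $c_1$, $c_2$ and $r$.

We use Burkholder's inequality in the form proved in \cite{Wang}. If $\xi,\zeta$ are c\`adl\`ag martingales, $|\zeta_0|\le|\xi_0|$ and $[\xi]-[\zeta]$ is nondecreasing, then $\|\zeta_T\|_r\le(r-1)\|\xi_T\|_r$ for $2\le r<\infty$.

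\begin{lem}\label{lemLr}
Let $2\le r<p$ and $f\in L^r$. There is $M\in\M$ with $\Pi(aM-f)=0$ and $\|M^*\|_r\le C\|f\|_r$.
\end{lem}

\begin{proof}
Let $Jw:=2\Pi w-w$. The martingales of $w$ and $Jw$ have opposite initial values and the same quadratic variation, so $\|Jw\|_r\le(r-1)\|w\|_r$. The variable $b:=(a-c)/(a+c)$ satisfies $|b|\le(K-1)/(K+1)=1/(p-1)$. Hence a Neumann series solves
$$w+bJw=\frac{2f}{a+c},\qquad \|w\|_r\le C\|f\|_r.$$
With $M:=\Pi w$ and $N:=w-M\in\M^\perp$, this equation reads $aM+cN=f$. The bound follows from $M=(w+Jw)/2$ and Doob's inequality.
\end{proof}

For the homogeneous equation we also need the endpoint $r=p$.

\begin{lem}\label{lemWeak}
There is a nonnegative $M\in1+\M$ with $\Pi(aM)=0$ such that, for $\tau(\ell):=\inf\{t:M_t\ge\ell\}\wedge T$,
$$\|M-M_{\tau(\ell)}\|_2^2\le C\ell^{2-p}\quad(\ell\ge1),\qquad \RR[M^*\ge\ell]\le C\ell^{-p}\quad(\ell>0).$$
\end{lem}

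\begin{proof}
Let $M$ be the unique minimizer of $\E[aM^2]$ over $1+\M$. Then $N:=aM/c\in\M^\perp$. Stopping $M$ at its first zero does not increase the objective, so $M\ge0$. Taking conditional expectations, we see that $(M_t,N_t)$ stays in the cone $\{x/K\le y\le Kx\}$. For $x,y\ge0$ define
$$Q(x,y):=\Big(x-\frac yK\Big)\Big(y-\frac xK\Big),\qquad B(x,y):=(x\vee y)^{p-1}\Big(x\wedge y-\frac{x\vee y}{K}\Big).$$
Up to a constant factor and a linear change of variables, $B$ is Burkholder's function \cite{Bur}. On the cone we have $B\ge0$ and $0\le Q\le(x\vee y)^{2-p}B$.

The symmetric function $B$ is concave in each variable. Indeed, fix $x>0$ and note that $p/K=p-2$. The function $B(x,\cdot)$ is affine on $[0,x]$, both its one-sided derivatives at $x$ equal $x^{p-1}$, and for $y>x$ its second derivative is $(p-1)(p-2)y^{p-3}(x-y)<0$.

Let $\ell\ge1$ and $\tau=\tau(\ell)$. Up to and including time $\tau$, the pair $(M,N)$ is bounded. Also $M$ is continuous and $[M,N]=0$, so It\^o's formula shows that a smooth separately concave function of the stopped pair is a supermartingale. Averaging $B$ over small translations with positive entries and passing to the limit gives
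$$\E[B(M_\tau,N_\tau)]\le B(1,N_0)\le K^p.$$
Next, $Q=(1+K^{-2})xy-(x^2+y^2)/K$ and $MN$ is a martingale. Therefore
$$0\le\E[Q(M_T,N_T)|\mathcal F_\tau]\le Q(M_\tau,N_\tau)-K^{-1}\E[(M_T-M_\tau)^2|\mathcal F_\tau].$$
On $\{\tau<T\}$ we have $M_\tau=\ell$, so
$$\|M-M_\tau\|_2^2\le K\,\E[Q(M_\tau,N_\tau)1_{\{\tau<T\}}]\le K^{p+1}\ell^{2-p}.$$
Doob's maximal inequality for $M_t-M_{t\wedge\tau}$ now gives $\RR[M^*\ge2\ell]\le K^{p+1}\ell^{-p}$. For levels below $2$ the tail bound is trivial.
\end{proof}

\section{Main results}\label{secMain}

\subsection{The class $\mathcal A$}

\begin{defn}
A utility $U\in\mathcal U$ is in $\mathcal A$ if $V\in C^\infty$, $V''>0$, and there are $C>0$ and $\varepsilon\in(0,1]$ such that
\begin{equation}\label{defA}
y^n|V^{(n)}(y)|\le C^n\,n!\,\big(1+y+V^+(\varepsilon y)\big),\quad y>0,\ n\ge1.
\end{equation}
\end{defn}

If $U\in\mathcal A$, then $V$ is analytic by \eqref{defA}, and so is $U$ because $V''>0$.

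\begin{prop}
$\CMIM$ is a proper subset of $\mathcal A$.
\end{prop}

\begin{proof}
Let $U\in\CMIM$. Then $V''>0$. Since $t^ne^{-t}\le2^nn!(e^{-t/2}-e^{-t})$ for $t\ge0$ and $n\ge1$,
$$y^n|V^{(n)}(y)|=\int_0^\infty(yz)^ne^{-yz}\frac{\mu(dz)}z\le2^nn!\big(V(y/2)-V(y)\big).$$
Together with \eqref{Vminus}, this gives \eqref{defA}.

Now take $I(y)=1/(y+y^4)$. We have $|zI(z)|\le1$ for $|\arg z|\le\pi/6$, so Cauchy's estimate gives $y^n|V^{(n)}(y)|\le2^nn!$. But $I$ has a pole at $e^{i\pi/3}$, whereas a Laplace transform converging on $(0,\infty)$ is holomorphic in the right half-plane.
\end{proof}

\subsection{Main theorems}

\begin{thm}\label{thmA}
For $U\in\mathcal U$, the following are equivalent:
\begin{enumerate}
\item $U\in\mathcal A$;
\item $u\in\mathcal A$ in every well-posed $\SD$ model;
\item $u$ is analytic in every well-posed complete model with continuous prices.
\end{enumerate}
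If they hold, then in every well-posed $\SD$ model
\begin{equation}\label{derv}
v^{(n)}(y)=\E\big[\widehat Y_T^{\,n}\,V^{(n)}(y\widehat Y_T)\big],\quad y>0,\ n\ge1,
\end{equation}
and the optimal terminal wealth $I(u'(x)\widehat Y_T)$ is almost surely analytic in $x$.
\end{thm}

The next theorem does not assume stochastic dominance, and the filtration need not be continuous.

\begin{thm}\label{thmB}
Let $0<c_1<c_2<\infty$, and set
\begin{equation}\label{defp}
p:=\frac2{1-\sqrt{c_1/c_2}},\qquad m:=\lfloor p\rfloor+1.
\end{equation}
Suppose that $U\in\mathcal U\cap C^m$ satisfies, for some constant $L$,
\begin{equation}\label{bounds}
c_1\le A(x)\le c_2,\qquad x^{j-1}|U^{(j)}(x)|\le L\,U'(x),\qquad x>0,\ 3\le j\le m.
\end{equation}
Then $u\in\Lambda^p$ in every well-posed model with continuous $S$. More precisely, there are $C,h_0>0$, depending only on $c_1,c_2,L$, such that
\begin{equation}\label{diffbound}
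|\Delta_h^mu(x)|\le C\,xu'(x)\,(h/x)^p,\quad x>0,\ 0<h\le h_0x.
\end{equation}
\end{thm}

The exponent is optimal for each individual utility.

\begin{thm}\label{thmC}
Let $U\in\mathcal U\cap C^\infty$ be non-homothetic, with $U''<0$. Define $p$ by \eqref{defp} with $c_1:=\inf A\ge0$ and $c_2:=\sup A\le\infty$, so that $p=2$ if $c_1=0$ or $c_2=\infty$. There are a well-posed model and a point $x>0$ such that, for every $p'>p$, the value function is not of class $C^{p'}$ in any neighborhood of $x$. The model has one continuous stock, is driven by two Brownian motions, and admits an equivalent local martingale measure.
\end{thm}

\begin{cor}
A utility $U\in\mathcal U$ has an analytic value function in every well-posed model with continuous prices if and only if it is homothetic.
\end{cor}

Indeed, homothetic utilities have homothetic value functions. Conversely, such a $U$ is in $\mathcal A$ by Theorem \ref{thmA}, so Theorem \ref{thmC} applies unless $U$ is homothetic.

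\begin{rem}[On $\CMIM$ utilities]\label{remCMIM}
If $U\in\CMIM$ and $c_1\le A\le c_2$, then the derivative bounds in \eqref{bounds} hold to every order. Indeed,
$$y^j|I^{(j)}(y)|\le2^jj!\,I(y/2)\le2^{j+1/c_1}j!\,I(y).$$
So all derivatives of $\xi\mapsto\log I(e^\xi)$ are bounded, and the first is at most $-1/c_2$. Hence all derivatives of the inverse function $\xi\mapsto\log U'(e^\xi)$ are bounded, which gives the claim.
\end{rem}

\begin{rem}[On the scope of the results]
Continuity of $S$ cannot be dropped from Theorem \ref{thmB}, by \cite[Section 6]{MSZ}. When $p$ is an integer, our results are sharp in the scale $\Lambda^q$, but we do not decide whether $u\in C^p$. When $c_1=0$ or $c_2=\infty$, we prove only the negative statement of Theorem \ref{thmC}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmA}]
$(1)\Rightarrow(2)$. Write $Z=\widehat Y_T$, so that $\E[Z]\le1$. By \eqref{Vminus} and \eqref{vSD},
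$$\E[V^+(\varepsilon yZ)]\le v^+(\varepsilon y)+y+|U(1)|.$$
By \eqref{defA} and the monotonicity of $V$, each derivative of $y\mapsto V(yZ)$ is dominated by an integrable variable, locally uniformly in $y$. This gives \eqref{derv}. Consequently $v''>0$ and
$$y^n|v^{(n)}(y)|\le C^nn!\,(2+|U(1)|)\big(1+y+v^+(\varepsilon y)\big).$$
Thus $u\in\mathcal A$. The optimal wealth is then a composition of analytic functions. The implication $(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. We first show that $u''<0$ in every model covered by (3). Suppose that $u''(x)=0$ in such a model, with density $Z$. Then the difference quotients of $v'$ at $y_*=u'(x)$ tend to $+\infty$. Let $\zeta$ be independent of $Z$, have mean one, and take countably infinitely many values $z_i\in[1/2,2]$, each with positive probability. A complete model whose density has the law of $\zeta Z$ is well posed, and its dual value function satisfies
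$$\tilde v'(y)=\sum_i\PP[\zeta=z_i]\,z_i\,v'(z_iy).$$
All terms are increasing, so the difference quotients of $\tilde v'$ tend to $+\infty$ at every point $y_*/z_i$. Hence the analytic function $\tilde u''$ has infinitely many zeros in a compact subset of $(0,\infty)$. It then vanishes identically, contradicting strict concavity.

It follows that $v$ is analytic and $v''>0$ in each of these models. Taking $Z=1$ gives the same for $V$.

Let $w_k(z):=1+z+V^+(z/k)$. Let $E$ be the Fr\'echet space of signed measures $\nu$ on $(0,\infty)$ for which all the norms $\|\nu\|_k:=\int w_k\,d|\nu|$, $k\in\mathbb N$, are finite. Put $v_\nu(y):=\int V(yz)\nu(dz)$. If $0\ne\nu\ge0$, we normalize its mass and rescale $z$ to make its mean one. This turns $v_\nu$ into the dual value function of a well-posed complete model. By the Jordan decomposition, $v_\nu$ is analytic for all $\nu\in E$.

Each functional $\nu\mapsto v_\nu(y)$ is continuous. The functionals $\nu\mapsto v_\nu^{(n)}(1)$ are pointwise limits of difference quotients, so they are continuous by the Banach--Steinhaus theorem. The sets
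$$E_j:=\{\nu\in E:\ |v_\nu^{(n)}(1)|\le j^nn!\ \text{ for all }n\ge1\},\quad j\in\mathbb N,$$
are therefore closed, convex and symmetric, and they cover $E$. By Baire's theorem, some $E_j$ contains a ball $\{\|\nu\|_k\le\delta\}$. Taking for $\nu$ the point mass $\delta/w_k(z)$ at $z$, we get $z^n|V^{(n)}(z)|\le\delta^{-1}j^nn!\,w_k(z)$. This gives \eqref{defA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
All constants depend only on $c_1,c_2,L$.

\emph{Step 1: change of measure and num\'eraire.} Fix $x>0$, let $y=u'(x)$, and let $X,Y$ be the optimizers. As in \cite{KS06}, put
$$\frac{d\RR}{d\PP}:=\frac{X_TY_T}{xy},\qquad \widetilde S:=\Big(\frac1X,\frac SX\Big).$$
A process is a constant plus an integral with respect to $\widetilde S$ exactly when its product with $X$ is a constant plus an integral with respect to $S$. Nonnegative processes of this kind are therefore $\RR$-supermartingales. Apply this to a large constant plus or minus a stopped component of the continuous process $\widetilde S$. It follows that $\widetilde S$ is an $\RR$-local martingale. From now on we work under $\RR$ and use Section \ref{secProj} with $a:=A(X_T)$.

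Define the random functions
$$G(s):=\frac{U(X_T(1+s))-U(X_T)}{X_TU'(X_T)},\qquad F:=G'.$$
Then
$$\varphi(h):=\frac{u(x(1+h))-u(x)}{xy}=\sup_{M'}\E[G(M'_T)],$$
where $M'$ ranges over the processes $h+H\cdot\widetilde S\ge-1$. We have $F(0)=1$ and $F'(0)=-a$. By \eqref{bounds}, $F(s)$ lies between $(1+s)^{-c_1}$ and $(1+s)^{-c_2}$, and
\begin{equation}\label{Gbounds}
|G^{(j)}(s)|\le C\quad(1\le j\le m),\qquad G''(s)\le-1/C,\qquad |s|\le1/2.
\end{equation}

\emph{Step 2: a bound on the duality gap.} Choose constants $\gamma\in(0,1)$ and $\delta\in(0,1/2)$ such that $F([-1/2,1/2])\supset[1-\gamma,1+\gamma]$ and $|F-1|\le\gamma/2$ on $[-\delta,\delta]$. We claim that
\begin{equation}\label{gap}
0\le\varphi(h)-\E[G(M)]\le C\|\Pi F(M)\|_2^2\quad\text{if }M\in h+\M,\ |M|\le\delta.
\end{equation}
The first inequality holds because $M$ is admissible. For the second, let
$$\xi:=F(M),\qquad D:=\Pi\xi,\qquad \tau:=\inf\{t:|D_t|\ge\gamma/2\}\wedge T,\qquad N:=\xi_\tau-D_\tau.$$
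Then $N\in\M^\perp$ and $|N-1|\le\gamma$. On $\{D^*<\gamma/2\}$ we have $N-\xi=-D$. The complementary event has probability at most $4\|D\|_2^2/\gamma^2$, and on it $|N-\xi|\le3\gamma/2$. Hence $\|N-\xi\|_2^2\le10\|D\|_2^2$.

For any admissible $M'$, the process $N_t(1+M'_t)$ is a nonnegative local martingale. Thus
$$\E[N(1+M'_T)]\le N_0(1+h)=\E[N(1+M)].$$
The concave function $s\mapsto G(s)-Ns$ attains its maximum at the point $s_*\in[-1/2,1/2]$ where $F(s_*)=N$. By concavity and \eqref{Gbounds},
$$G(M'_T)-NM'_T-\big(G(M)-NM\big)\le(\xi-N)(s_*-M)\le C(\xi-N)^2.$$
Taking expectations and then the supremum over $M'$ proves \eqref{gap}.

\emph{Step 3: an approximate optimizer.} Let $k:=\lfloor p/2\rfloor$ and $\delta':=\delta/k$, and fix $\eta\in(0,\delta']$. We record that
$$k+2\le m\le2k+2,\qquad 2<m/j<p\quad\text{for }2\le j\le k.$$
We construct $M^{[1]}\in\eta+\M$ and $M^{[2]},\dots,M^{[k]}\in\M$, all bounded by $\delta'$ in absolute value. The coefficient of $\theta^j$ in the Taylor expansion of $F(\sum_i\theta^iM^{[i]})$ at $\theta=0$ has the form $f_j-aM^{[j]}$. Here $f_1=0$, and $f_j$ depends only on $F$ and $M^{[1]},\dots,M^{[j-1]}$. By \eqref{Gbounds},
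$$|f_j|\le C\rho_{j-1}^{\,j}\quad(2\le j\le k),\qquad\text{where }\rho_j:=\max_{i\le j}|M^{[i]}|^{1/i}.$$
We shall arrange that, for $1\le j\le k$,
\begin{equation}\label{induct}
\E[\rho_j^m]\le C\eta^p,\qquad \|\Pi(f_j-aM^{[j]})\|_2^2\le C\eta^p.
\end{equation}

For $j=1$, take $M$ from Lemma \ref{lemWeak} and put $M^{[1]}:=\eta M_{\tau(\delta'/\eta)}$. Since $m>p$,
$$\E[|M^{[1]}|^m]\le C\int_0^{\delta'}t^{m-1}(\eta/t)^p\,dt\le C\eta^p.$$
Since $\Pi(aM)=0$, we also have
$$\|\Pi(aM^{[1]})\|_2^2\le c_2^2\|\eta M-M^{[1]}\|_2^2\le C\eta^2(\delta'/\eta)^{2-p}\le C\eta^p.$$

Let $2\le j\le k$, and assume \eqref{induct} for $j-1$. With $r:=m/j$ we have $\E[|f_j|^r]\le C\eta^p$. Lemma \ref{lemLr} gives $\widetilde M\in\M$ with $\Pi(f_j-a\widetilde M)=0$ and $\E[(\widetilde M^*)^r]\le C\eta^p$. Let $M^{[j]}$ be $\widetilde M$ stopped on reaching $\pm\delta'$. The first bound in \eqref{induct} follows at once. The second follows from
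$$\|\widetilde M-M^{[j]}\|_2^2\le4\,\E\big[(\widetilde M^*)^21_{\{\widetilde M^*\ge\delta'\}}\big]\le C\,\E[(\widetilde M^*)^r]\le C\eta^p.$$

\emph{Step 4: polynomial approximation.} For $\theta\in[0,1]$, let $M(\theta):=\sum_{j\le k}\theta^jM^{[j]}$. Then $M(\theta)\in\theta\eta+\M$ and $|M(\theta)|\le\delta$. As $\rho:=\rho_k\le1$, we have $|\partial_\theta^iM(\theta)|\le C\rho^i$ for $i\ge1$. The chain rule and \eqref{Gbounds} give
$$|\partial_\theta^{k+1}F(M(\theta))|\le C\rho^{k+1},\qquad|\partial_\theta^mG(M(\theta))|\le C\rho^m.$$
By the first bound, Taylor's formula, $\Pi1=0$ and \eqref{induct},
$$\|\Pi F(M(\theta))\|_2^2\le C\eta^p+C\,\E[\rho^{2k+2}]\le C\eta^p.$$
By the second bound, $\E[G(M(\theta))]$ differs by at most $C\eta^p$ from a polynomial $P(\theta)$ of degree less than $m$. Now \eqref{gap} yields $|\varphi(\theta\eta)-P(\theta)|\le C\eta^p$ on $[0,1]$. The $m$-th difference with step $1/m$ annihilates $P$. This proves \eqref{diffbound} with $h=\eta x/m$.
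\end{proof}

\subsection{An example}
Let $I(y)=y^{-1/\gamma_1}+y^{-1/\gamma_2}$ with $0<\gamma_1<\gamma_2$. This utility is in $\CMIM$, and the range of $A$ is $(\gamma_1,\gamma_2)$. Its value function is analytic in every well-posed $\SD$ model. Now let $n\ge3$. By Theorem \ref{thmB} and Remark \ref{remCMIM}, $u\in C^n$ in every well-posed model with continuous prices if
$$\frac{\gamma_2}{\gamma_1}<\Big(\frac n{n-2}\Big)^2.$$
If the opposite strict inequality holds, Theorem \ref{thmC} gives a Brownian model in which $u\notin C^n$.

\section{Counterexample 1: optimality of the exponent in Brownian models}\label{secC1}

We prove Theorem \ref{thmC} by alternating hedgeable and non-hedgeable risks. Each round contracts the graph of the marginal value function at two different rates. The ratio of their logarithms limits the smoothness.

\subsection{Two ways of combining models}
Let the filtration be generated by a planar Brownian motion $(W^1,W^2)$. A \emph{Brownian model} has $S=W^1+\int\lambda\,dt$, where $\lambda$ is predictable, $\int_0^T\lambda^2dt<\infty$, and $Z:=\mathcal E(-\lambda\cdot W^1)$ is a martingale. Then $Z_T$ is the density of an equivalent local martingale measure. Also $ZR\in\mathcal Y(R_0)$ for every positive process $R=R_0+H\cdot W^2$. The \emph{trivial model} has $\lambda=0$, and in it $u=U$.

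Take at most countably many Brownian models, with value functions $u_i,v_i$, and probabilities $P_i>0$ summing to one. Choose a partition $(E_i)$ of $\Omega$ with $E_i\in\mathcal F_{T/2}$ and $\PP[E_i]=P_i$. On $E_i$, run the $i$-th model during $[T/2,T]$, driven by the rescaled Brownian increments after $T/2$. We use two choices for the first half of the time interval.
\begin{itemize}
\item[(N)] \emph{Non-hedgeable:} $E_i\in\sigma(W^2_{T/2})$, and $\lambda=0$ on $[0,T/2]$.
\item[(H)] \emph{Hedgeable:} $E_i\in\sigma(W^1_{T/2})$, and $\lambda$ is chosen by martingale representation so that $Z_{T/2}=z_i$ on $E_i$. Here $z_i>0$ are given numbers with $\sum P_iz_i=1$.
\end{itemize}
A model is \emph{finite} if it is built from the trivial one by finitely many combinations, each involving finitely many models. Then $Z_T$ takes finitely many values, so the model is well posed.

\begin{lem}\label{lemComb}
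Let $U\in\mathcal U$. A combination of finitely many finite models satisfies
$$u(x)=\sum P_iu_i(x)\ \text{ in case (N)},\qquad v(y)=\sum P_iv_i(z_iy)\ \text{ in case (H)}.$$
The second formula also holds for countably many finite models, provided the series converges absolutely for all $y>0$.
\end{lem}

\begin{proof}
We construct by induction pairs $(X,ZR)$ satisfying \eqref{opt}. In the trivial model, $X$ and $R$ are constant. In case (N), on $[0,T/2]$ let $X=x$, and let $R$ be the martingale closed by $\sum u_i'(x)1_{E_i}$. In case (H), on $[0,T/2]$ let $R=y$, and let $X$ replicate $-\sum v_i'(z_iy)1_{E_i}$. The cost of this claim is finite also in the countable case, because a convergent series of convex functions can be differentiated term by term. After $T/2$, continue on $E_i$ with the pair already constructed for the $i$-th model. Then \eqref{opt} holds, and the formulas follow.
\end{proof}

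For the rest of this section, $U$ is as in Theorem \ref{thmC}. A \emph{pointed model} is a well-posed Brownian model together with an initial wealth $x$. With $y=u'(x)$, we associate to it
$$f(s):=1-\frac{u'(x(1+s))}{y},\qquad g:=f^{-1},\qquad\kappa:=\frac{1+|v(y)|}{xy}.$$
Thus $f$ is an increasing bijection of $(-1,\infty)$ onto $(-\infty,1)$, $f(0)=0$, and $g(t)=-v'(y(1-t))/x-1$. For finite models, Lemma \ref{lemComb} shows that $f$ and $g$ are smooth with positive derivatives, and analytic if $U$ is analytic.

Given pointed models with data $x_i,y_i,f_i,g_i,\kappa_i$, and weights $r_i>0$ summing to one, define $x,y,P_i,z_i$ by
\begin{equation}\label{weights}
\frac1x=\sum\frac{r_i}{x_i},\qquad\frac1{xy}=\sum\frac{r_i}{x_iy_i},\qquad P_i=\frac{r_ixy}{x_iy_i},\qquad z_i=\frac{y_i}y.
\end{equation}
Then $\sum P_i=\sum P_iz_i=1$. We use (N) only when all $x_i$ are equal. By Lemma \ref{lemComb}, the combined model pointed at $x$ has $u'(x)=y$ and
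\begin{equation}\label{rules}
f=\sum r_if_i\ \text{ in case (N)},\qquad g=\sum r_ig_i\ \text{ in case (H)}.
\end{equation}
In both cases $v(y)=\sum P_iv_i(y_i)$. So, for combinations of finitely many models,
\begin{equation}\label{stable}
\kappa\le\max_i\kappa_i,\qquad\min_ig_i\le g\le\max_ig_i.
\end{equation}

\subsection{Building blocks}

\begin{lem}\label{lemBlock}
If $0<x<\xi$, there are finite models pointed at $x$ with $f'(0)$ arbitrarily close to $A(\xi)$.
\end{lem}

\begin{proof}
Combine by (H) the trivial models pointed at $\xi$ and at $\xi'<x$, with weights $1-\varepsilon$ and $\varepsilon$ determined by $(1-\varepsilon)/\xi+\varepsilon/\xi'=1/x$. Then $\varepsilon=O(\xi')$ as $\xi'\downarrow0$, and
$$g'(0)=\frac{1-\varepsilon}{A(\xi)}+\frac{\varepsilon}{A(\xi')}.$$
We have $\liminf_{\xi'\downarrow0}\xi'/A(\xi')=0$. Otherwise $\log U'$ would be Lipschitz near $0$, contradicting $U'(0+)=\infty$. Let $\xi'\downarrow0$ along a sequence realizing this lower limit.
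\end{proof}

\begin{lem}\label{lemSeed}
Let $d\ge2$ be an integer. For every sufficiently small $x$, there are two finite models pointed at $x$ such that $g^+(t)-g^-(t)=O(|t|^d)$, while $g^+-g^-$ does not vanish identically in any neighborhood of $0$.
\end{lem}

\begin{proof}
Suppose first that $U$ is not analytic. For the trivial model pointed at $\xi=I(y)$, the $n$-th derivative of $g$ at $0$ is $j_n(\xi):=(-y)^nI^{(n)}(y)/I(y)$. The function $j_d$ is not a linear combination of $1,1/\xi,j_1,\dots,j_{d-1}$. If it were, $I$ would solve a linear differential equation of Euler type with constant right-hand side, and $U$ would be analytic.

Hence some finitely supported signed measure annihilates these $d+1$ functions but not $j_d$. Its normalized positive and negative parts are the weights of two (H)-combinations of trivial models. They have the same wealth $\tilde x$, and $g^+-g^-\sim bt^d$ with $b\ne0$. To reach any wealth $x<\tilde x$, combine each by (H), with weights $1/2$, with the same suitably pointed trivial model.

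Now let $U$ be analytic. As $A$ is not constant, for small $x$ Lemma \ref{lemBlock} gives two finite models pointed at $x$ with $g_1'(0)\ne g_2'(0)$. By \eqref{rules}, their (H)-combinations have $g=\ell\tilde g+\tilde h$. Here $\ell=g'(0)$ ranges over an open interval, and the functions $\tilde g(t)=t+O(t^2)$ and $\tilde h(t)=O(t^2)$ do not depend on $\ell$. Let $f_\ell$ be the inverse of $g$. By Lagrange's inversion formula, its $n$-th Taylor coefficient at $0$ is
$$b_n(\ell)=\frac{\ell^{-n}}n\,[t^{n-1}]\Big(\frac{\tilde g(t)}t+\frac{\tilde h(t)}{\ell t}\Big)^{-n},$$
where $[t^{n-1}]$ extracts a Taylor coefficient. This is a polynomial in $1/\ell$ divisible by $\ell^{-n}$.

Each $f_\ell$ is analytic, strictly increasing and bounded above on $(-1,\infty)$, so it is not a polynomial. Thus infinitely many $b_n$ are nonzero, and their degrees in $1/\ell$ are unbounded. So the functions $b_n$ span an infinite-dimensional space, and therefore so do the functions $f_\ell$.

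Take $d+1$ linearly independent $f_\ell$. Some nontrivial linear combination of them has coefficients summing to zero and is $O(|s|^d)$, since these are $d$ linear conditions. The normalized positive and negative coefficients define two (N)-combinations. For them, $f^+-f^-$ is a nonzero analytic function that is $O(|s|^d)$. The same then holds for $g^+-g^-$.
\end{proof}

\subsection{The staircase}
We use Hartman's linearization theorem \cite{Har}. If a $C^2$ local diffeomorphism fixes $0$ and all eigenvalues of its derivative there have modulus less than one, then it is conjugate to that derivative by a local $C^1$ diffeomorphism fixing $0$.

\begin{lem}\label{lemStair}
Let $d\ge2$ be an integer and let $q'>p-1$. There are two sequences of finite models, all pointed at the same wealth, whose data $g_n^\pm,\kappa_n^\pm$ have the following properties.
\begin{enumerate}
\item The numbers $\kappa_n^\pm$ are bounded, and $|g_n^\pm(t)|/|t|$ is locally bounded on $(-\infty,1)$, uniformly in $n$.
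\item There are $t_n\to0$ and $h_n\downarrow0$ with $h_n^{-q'}|\Delta^d_{h_n}(g_n^+-g_n^-)(t_n)|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $p-1=(1+\sqrt{c_1/c_2})/(1-\sqrt{c_1/c_2})$. By Lemma \ref{lemBlock}, for every small $x$ there are two finite models pointed at $x$, whose functions we denote by $f_1,g_1$ and $f_2,g_2$, such that $a_i:=f_i'(0)$ satisfy
$$\omega:=\sqrt{a_1/a_2}<1,\qquad\frac{1+\omega}{1-\omega}<q'.$$
Take $x$ so small that Lemma \ref{lemSeed} also applies, and let $g_0^\pm$ be the functions it provides.

Fix $r\in(0,1)$. Given a model pointed at $x$, combine it by (N) with the first model, and combine the result by (H) with the second. Each time, give the added model weight $r$. Repeating this operation $n$ times, starting from $g_0^\pm$, defines $g_n^\pm$. Property (1) follows from \eqref{stable}.

By \eqref{rules}, the operation moves the graph $\{(s,t):t=f(s)\}$ by the smooth map
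$$\Phi(s,t):=\big((1-r)s+rg_2(t'),\ t'\big),\qquad t':=(1-r)t+rf_1(s).$$
This map fixes $0$, and
$$D\Phi(0)=\begin{pmatrix}1-r+r^2\omega^2&r(1-r)/a_2\\ ra_1&1-r\end{pmatrix}.$$
The eigenvalues are $\mu_1=1-r(1-\omega)+O(r^2)$ and $\mu_2=1-r(1+\omega)+O(r^2)$. We fix $r$ so small that
$$0<\mu_2<\mu_1<1,\qquad q:=\frac{\log\mu_2}{\log\mu_1}<q'.$$

Hartman's theorem gives $C^1$ coordinates $(\alpha,\beta)$ near $0$ with $\alpha\circ\Phi=\mu_1\alpha$ and $\beta\circ\Phi=\mu_2\beta$. Let $\Psi$ be the inverse of this coordinate map. The matrix $D\Phi(0)$ has positive entries, so it has an eigenvector $e=(e_1,1)$ for $\mu_1$ with $e_1>0$. The gradients of $\alpha$ and $\beta$ at $0$ are left eigenvectors. Hence $\nabla\beta(0)\cdot e=0$, which forces $\partial_s\beta(0)\ne0$. We can normalize $\alpha$ so that $\nabla\alpha(0)$ has positive entries and $\nabla\alpha(0)\cdot e=1$. Then $\partial_1\Psi(0)=e$.

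The tangent vectors at $0$ of the curves $s=g_0^\pm(t)$ have positive entries. So, near $0$, these curves can be written as $\beta=\gamma^\pm(\alpha)$, with $\gamma^\pm\in C^1([-z_0,z_0])$ and $\gamma^\pm(0)=0$. The change of coordinates is bi-Lipschitz, so it preserves their order of contact. By Lemma \ref{lemSeed}, the function
$$\psi:=\frac{\gamma^+-\gamma^-}{\partial_s\beta(0)}$$
is $O(|z|^d)$ and is not identically zero. In particular, it is not a polynomial of degree less than $d$. Since it is continuous, there are $\bar z$ and $h>0$ with $[\bar z,\bar z+dh]\subset(-z_0,z_0)$ and $\Delta_h^d\psi(\bar z)\ne0$.

The curve $s=g_n^\pm(t)$ contains the points $\Psi(\mu_1^nz,\mu_2^n\gamma^\pm(z))$ for $|z|\le z_0$. Their $t$-coordinates are $\mu_1^n(z+o(1))$, uniformly in $z$, as $n\to\infty$. Fix $|z|<z_0$. By the intermediate value theorem, there are $z_n^\pm\to z$ such that, for large $n$,
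$$\big(g_n^\pm(\mu_1^nz),\ \mu_1^nz\big)=\Psi\big(\mu_1^nz_n^\pm,\ \mu_2^n\gamma^\pm(z_n^\pm)\big).$$
Apply $\beta$ to both sides, subtract the two identities, and use the mean value theorem in $s$. This gives
$$\mu_2^{-n}(g_n^+-g_n^-)(\mu_1^nz)\to\psi(z).$$
Since $\mu_2=\mu_1^q$ and $q<q'$, property (2) holds with $t_n=\mu_1^n\bar z$ and $h_n=\mu_1^nh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix an integer $d>p$. For each $k\ge1$, apply Lemma \ref{lemStair} with $q'=q_k:=p-1+1/k$. Let $x_k$ be the wealth of the resulting models. Let $\bar\kappa_k$ and $\Gamma_k(t)$ be the suprema of their $\kappa$ and $|g(t)|/|t|$. By property (1), we can choose weights $\pi_k>0$ summing to one such that
\begin{equation}\label{summable}
\sum_k\pi_k\Big(\frac1{x_k}+\bar\kappa_k+\Gamma_k(t)\Big)\ \text{ converges locally uniformly in }t<1.
\end{equation}
By property (2), we can then select one pair of models from the $k$-th family, with functions $\hat g_k^\pm$, and numbers $t_k$ and $h_k>0$, such that $|t_k|+dh_k<1/k$ and
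\begin{equation}\label{big}
\pi_k\,|\Delta^d_{h_k}(\hat g_k^+-\hat g_k^-)(t_k)|\ge2h_k^{q_k}.
\end{equation}

For a sequence of signs $(\sigma_k)$, combine the models with functions $\hat g_k^{\sigma_k}$ by (H), with weights $\pi_k$. The quantities in \eqref{weights} are well defined by \eqref{summable}. Moreover,
$$P_kv_k(z_ky(1-t))=xy\,\pi_k\Big(\frac{v_k(y_k)}{x_ky_k}+\int_0^t\big(1+\hat g_k^{\sigma_k}(\tau)\big)d\tau\Big),$$
which is absolutely summable for every $t<1$. By Lemma \ref{lemComb}, the combined Brownian model is well posed, and at the wealth $x$ it has
$$g=\sum_k\pi_k\hat g_k^{\sigma_k},\qquad |g(t)|\le C|t|\ \text{ near }0.$$

Choose the signs independently and uniformly at random. By \eqref{big}, conditionally on the other signs, the inequality
\begin{equation}\label{rough}
|\Delta^d_{h_k}g(t_k)|\ge h_k^{q_k}
\end{equation}
has probability at least $1/2$. By Fatou's lemma, with probability at least $1/2$ it holds for infinitely many $k$. Fix such a sequence of signs.

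Suppose that $u\in C^{p'}$ near $x$ for some $p'>p$. We may assume that $p'<p+1$ and that $p'$ is not an integer. Then $f\in C^{p'-1}$ near $0$, with $p'-1>1$. The bound $|g(t)|\le C|t|$ gives $f'(0)>0$, so also $g\in C^{p'-1}$ near $0$. Hence $|\Delta_h^dg(t)|\le Ch^{p'-1}$ for small $t$ and $h$. This contradicts \eqref{rough}, because $q_k\to p-1<p'-1$ and $h_k\to0$.
\end{proof}

\section{Counterexample 2: $\CMIM$ value functions without stochastic dominance}\label{secC2}

Theorem \ref{thmA} gives a converse to the analyticity theorem of \cite{MSZ} on the side of utilities. On the side of models, the natural converse is false.

\begin{prop}
There is a Brownian model outside $\SD$ in which $u\in\CMIM$ for every $U\in\mathcal U$ for which the model is well posed.
\end{prop}

\begin{proof}
Let $\zeta$ be a function of $W^1_{T/2}$ with density $te^{-t}$ on $(0,\infty)$, so that $\E[1/\zeta]=1$. Choose $\lambda$ on $[0,T/2]$ so that $Z_{T/2}=1/\zeta$. On $[T/2,T]$, run a finite model with dual value function $v_0$.

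Bounded functions of $\zeta$ are replicable, so $\E[Y_T|\zeta]\le1/\zeta$ for all $Y\in\mathcal Y(1)$. Thus $v(y)\ge\E[V(y/\zeta)]$. The density of the finite model is bounded below by some $b>0$, so $V(y)\le v_0(y)\le V(by)$. If the whole model is well posed, it follows that $v_0(y/\zeta)$ is integrable for all $y>0$.

The optimal pair of a finite model is a linear combination of finitely many fixed processes, with coefficients continuous in $y$. So the construction for case (H) of Lemma \ref{lemComb} applies and gives $v(y)=\E[v_0(y/\zeta)]$. The function $J(s):=-v_0'(1/s)$ is increasing, and $J(0+)=0$. Therefore
$$-v'(y)=\int_0^\infty J(t/y)e^{-t}dt=\int_0^\infty ye^{-ys}J(s)\,ds=\int_0^\infty e^{-ys}\,dJ(s),$$
that is, $u\in\CMIM$.

It remains to choose the finite model. Combine two trivial models by (H) with $z_1\ne z_2$, and combine the result by (N) with the trivial model, with probabilities $1/2$. The whole model is well posed for $U(x)=\log x$ and for $U(x)=2\sqrt x$, because $\zeta$ and $\log\zeta$ are integrable. Consider the terminal value of the dual optimizer for $y=1$ on the trivial branch of the (N)-combination. By the proof of Lemma \ref{lemComb}, it equals $1/\zeta$ for the logarithm. For $2\sqrt x$ it equals
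$$\frac{2}{(1+c)\zeta},\qquad c:=\Big(\frac{P_1}{z_1}+\frac{P_2}{z_2}\Big)^{1/2}>1.$$
In an $\SD$ model these two values would coincide, by \eqref{vSD} and uniqueness.
\end{proof}

\end{document}
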